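\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Walks and reflections in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Tyomkyn~\cite{bt} proved that the KC-transformation of a tree
never decreases the number of walks of a given length. We give a short proof
of this theorem by one injection, defined in the same way for all walks. The
method also yields Csikv\'ari's earlier theorem on closed walks.
\end{abstract}

\section{Introduction}
In 2010, Csikv\'ari~\cite{csik} showed that, among the trees of a given order,
the star has the most closed walks of each length and the path has the fewest.
This had been conjectured by Nikiforov, who was strengthening a conjecture of
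de la Pe\~na, Gutman and Rada~\cite{pena} on the Estrada index. Csikv\'ari's
tool was an operation related to one of Kelmans~\cite{kelm}, now known as the
{\em KC-transformation}. Suppose that $P=p_0p_1\dots p_k$, $k\ge1$, is a path
in a tree $T$ and that $p_1,\dots,p_{k-1}$ have degree two. Replacing every
edge $p_kv$ with $v\ne p_{k-1}$ by the edge $p_0v$ produces a new tree, the
{\em KC-transform} of $T$ along $P$.

Csikv\'ari proved that this operation never decreases the number of closed
walks of length $\ell$, and Bollob\'as and Tyomkyn~\cite{bt} proved the same
for all walks. They encode walks by words, which they divide into five types
according to their block structure. The crossings of $P$ are taken in pairs,
and each pair is rearranged by splitting, reversing and moving subwords. If one
crossing is left over, a second map, based on reflection, deals with it.

Later Csikv\'ari and Lin~\cite{cl} found a proof by induction on $\ell$, the
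simplest earlier proof that we know. It carries along a system of inequalities
between the numbers of walks ending at individual vertices. There is one system
for even $k$, and a larger one, indexed by pairs of vertices of $P$, for odd
$k$, where the cases $k=1$ and $k\ge3$ are checked separately. Their method
extends to homomorphisms from starlike trees, which we do not consider.

\vspace{5pt}
In this note we show that reflection alone suffices. The reflection itself
(Lemma~\ref{lem:reflect} below) is an instance of the classical reflection
principle, and comes from Lemmas~5 and~7 of~\cite{bt}. The ideas of cutting a
walk where it changes sides and of appending a step to repair its length are
also in that paper. What is new is that we reflect at {\em every} crossing. For
odd $k$ each reflection loses a step, and parity prevents us from restoring it
on the spot. However, the number of changes of side is preserved, so all the
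lost steps can be restored together at the end of the walk without losing
injectivity. Thus we need no pairing of crossings, no types of walks and no
auxiliary inequalities. No earlier result is assumed.

\section{Notation and terminology}
Let $T'$ be the KC-transform of $T$ along $P=p_0\dots p_k$, and let
$\eps\in\{0,1\}$ be the residue of $k$ modulo $2$. In $T-E(P)$, colour the edges
of the component of $p_0$ {\em red} and those of the component of $p_k$
{\em blue}; the edges of $P$ stay uncoloured. We assume that both colours occur,
since otherwise $T'$ is isomorphic to $T$. Edges keep their colours when they
are moved, so in $T'$ both colours meet $P$ at $p_0$ only, and $p_k$ is a leaf.

A {\em walk} $W$ of length $|W|=\ell$ is a sequence $v_0v_1\dots v_\ell$ of
vertices in which each {\em step} $v_{i-1}v_i$ is an edge; it is {\em closed} if
$v_0=v_\ell$. Call a walk {\em plain} if it does not use both colours. A plain
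walk $W$ in $T$ has a {\em copy} $W^*$ in $T'$: if $W$ has a blue step, replace
each $p_i$ by $p_{k-i}$, and otherwise change nothing. Copying preserves the
colour of every step, so $W^*$ determines $W$.

A {\em switch} of a walk is a coloured step such that the next coloured step
exists and has the other colour. For $G=T$ or $G=T'$, we write
$\omega_{\ell,m}(G)$ for the number of walks of length $\ell$ in $G$ with
exactly $m$ switches.

\section{General walks}
Here are the main theorem of~\cite{bt} and its corollary.\footnote{They are
Theorem~3 and Corollary~4 of the 2010 arXiv text, whose numbering we follow. The
word `closed' in those two statements is a misprint, as they are announced and
proved for all walks. Closed walks are covered in Section~\ref{sec:closed}.}

\begin{theorem}\label{thm:main}
Let $T'$ be a KC-transform of a tree $T$, and let $\ell\ge1$. Then $T'$ has at
least as many walks of length $\ell$ as $T$.
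\end{theorem}

\begin{corollary}\label{cor:main}
Among the trees of order $n$, the star has the most walks of length $\ell$ and
the path has the fewest.
\end{corollary}

We need one lemma, which moves the start of a walk from $p_k$ to $p_0$.

\begin{lemma}\label{lem:reflect}
To each walk $X$ in $T'$ that starts at $p_k$ and uses exactly one colour we can
assign, injectively, a walk $\rho(X)$ in $T'$ of length $|X|-\eps$ that starts
at $p_0$, uses that colour and no other, and has the same last step as $X$.
\end{lemma}

\noindent\textbf{Proof.}
Fix an edge of each colour at $p_0$, and let $p_{-1}p_0$ be the one with the
colour of $X$. The path $Q=p_{-\eps}\dots p_k$ has even length, and its midpoint
$c=p_{(k-\eps)/2}$ lies on $P$, so $X$ visits $c$ before making a coloured step.
Apply the reflection of $Q$ about $c$ to the part of $X$ up to its first visit
to $c$. The new walk starts at $p_{-\eps}$. If $\eps=1$, its first step is
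$p_{-1}p_0$, the image of $p_kp_{k-1}$, and we delete this step. Call the result
$\rho(X)$.

The altered part lies in $Q$, and $X$ is untouched from its first coloured step
on, so $\rho(X)$ has the stated properties. To recover $X$, read off $Q$ from
the colour of $\rho(X)$, restore the step $p_{-1}p_0$ if $\eps=1$, and again
reflect the part up to the first visit to $c$. \qed

\vspace{10pt}
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
It suffices to show that, for $0\le m<\ell$,
\begin{equation}\label{eq:main}
\omega_{\ell,m}(T)\le\omega_{\ell-\eps m,m}(T')\le\omega_{\ell,m}(T').
\end{equation}
Extending a walk by retracing its last step is an injective operation that
does not change the number of switches. Performing it $\eps m$ times gives the
second inequality.

For the first, take a walk $W$ of length $\ell$ in $T$ with $m$ switches, and
cut it after each switch into plain pieces $W_0,W_1,\dots,W_m$. At each cut,
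either a red piece is followed by a blue one at $p_0$, or a blue piece is
followed by a red one at $p_k$. Copying fixes the red pieces and exchanges $p_0$
with $p_k$ in the blue ones. So in either case the copy of the earlier piece
ends at $p_0$, and the copy of the later piece starts at $p_k$. By
Lemma~\ref{lem:reflect}, the concatenation
\[
f(W)=W_0^*\,\rho(W_1^*)\,\rho(W_2^*)\cdots\rho(W_m^*)
\]
is therefore a walk in $T'$, of length $\ell-\eps m$. Its $m+1$ factors are
plain and alternate in colour, and each of the first $m$ ends with a coloured
step. Hence these $m$ steps are precisely the switches of $f(W)$. Cutting $f(W)$
after its switches returns the factors, and they determine $W$. Thus $f$ is
injective, which proves~\eqref{eq:main}. \qed

\vspace{10pt}
For example, let $T$ be the path $ap_0p_1p_2p_3b$, with $k=3$, and let
$W=ap_0p_1p_0p_1p_2p_3b$. The only switch is $ap_0$, and
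$W_1^*=p_3p_2p_3p_2p_1p_0b$. Reflecting about $c=p_1$ gives $bp_0bp_0p_1p_0b$,
so $f(W)=ap_0bp_0p_1p_0b$. One more step, back to $p_0$, restores the length.

The corollary follows by Csikv\'ari's argument~\cite{csik}, which we include
for completeness.

\vspace{10pt}
\noindent\textbf{Proof of Corollary~\ref{cor:main}.}
A tree other than a star has an edge joining two non-leaves, and transforming
along this edge creates one more leaf. So every tree can be turned into the star
by KC-transformations. If $T$ is not a path, take a leaf $y$ and the vertex $x$
of degree at least three nearest to it, and replace one edge $xv$ off the
$x$--$y$ path by $yv$. The new tree has one leaf fewer, and $T$ is a
KC-transform of it. So every tree can be obtained from the path by
KC-transformations. Now apply Theorem~\ref{thm:main}. \qed

\section{Closed walks}\label{sec:closed}
The same construction, read cyclically, gives the results of
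Csikv\'ari~\cite{csik}.

\begin{theorem}\label{thm:closed}
Let $T'$ be a KC-transform of a tree $T$, and let $\ell\ge1$. Then $T'$ has at
least as many closed walks of length $\ell$ as $T$.
\end{theorem}

\begin{corollary}\label{cor:closed}
Among the trees of order $n$, the star has the most closed walks of length
$\ell$ and the path has the fewest.
\end{corollary}

The corollary is deduced exactly as Corollary~\ref{cor:main} was.

\vspace{10pt}
\noindent\textbf{Proof of Theorem~\ref{thm:closed}.}
In the definition of a switch, we now take `next' in the cyclic sense, so the
number $m$ of switches of a closed walk is even. We compare the two trees for
each $m$ separately. If $m=0$, the walks are plain, and copying is the required
injection.

Let $m>0$, and call a closed walk {\em normal} if its last step is a switch.
Cyclic shifts permute the closed walks of length $\ell$ with $m$ switches, so
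each of the $\ell$ positions holds a switch in equally many of them. Hence, in
either tree, the number of normal ones is $m/\ell$ times the total, and it
suffices to compare normal walks.

Cut a normal walk $W$ in $T$ after each switch into pieces $W_1,\dots,W_m$. Now
every piece begins and ends at a cut, so every $W_i^*$ runs from $p_k$ to $p_0$.
As before,
\[
\rho(W_1^*)\,\rho(W_2^*)\cdots\rho(W_m^*)
\]
is a closed walk in $T'$ of length $\ell-\eps m$ whose switches are the last
steps of its $m$ factors, and so it determines $W$. Retrace the last step
$\eps m$ times. Since $\eps m$ is even and the new steps have the colour of the
last one, we obtain a normal closed walk of length $\ell$ with $m$ switches.
This is the required injection. \qed

\begin{thebibliography}{9}

\bibitem{bt} B.~Bollob\'as and M.~Tyomkyn, Walks and paths in trees,
{\em J. Graph Theory} {\bf 70} (2012), 54--66; arXiv:1002.2768.

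\bibitem{csik} P.~Csikv\'ari, On a poset of trees,
{\em Combinatorica} {\bf 30} (2010), 125--137.

\bibitem{cl} P.~Csikv\'ari and Z.~Lin, Graph homomorphisms between trees,
{\em Electron. J. Combin.} {\bf 21}(4) (2014), \#P4.9; arXiv:1307.6721.

\bibitem{kelm} A.~K.~Kelmans, On graphs with randomly deleted edges,
{\em Acta Math. Acad. Sci. Hungar.} {\bf 37} (1981), 77--88.

\bibitem{pena} J.~A.~de la Pe\~na, I.~Gutman and J.~Rada, Estimating the Estrada
index, {\em Linear Algebra Appl.} {\bf 427} (2007), 70--76.

\end{thebibliography}

\end{document}
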